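\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,geometry}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\mul}{\underline{\mu}}
\newcommand{\muh}{\overline{\mu}}
\newcommand{\pri}{\mu_0}
\newcommand{\thetal}{\underline{\theta}}
\newcommand{\thetah}{\overline{\theta}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\tstar}{\theta^*}
\newcommand{\tstarb}{\theta_B^{**}}
\newcommand{\tstaru}{\theta_U^{**}}
\newcommand{\E}{\mathbb{E}}

\title{The Price of Influence, One Type at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An intermediary sells statistical tests to a sender who privately knows how much
he gains from each of a receiver's actions. Boleslavsky and Kolb (2024)
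characterize the menu that maximizes her revenue. This paper gives a short,
self-contained proof of their characterization, including uniqueness, under the
original assumptions. Revenue is written in terms of the smaller of two virtual
surpluses, and one chain of inequalities maximizes that quantity for each type.
The same argument covers balanced and unbalanced environments, and it does not
need to know where the participation constraint binds.
\end{abstract}

\begin{quote}
It hits the poor, not because it wants to hurt them, but to frighten the rich.

---Jules Dupuit, 1849, on a railway company's third-class carriages
\end{quote}

\section{Introduction}

A railway that designs its classes of service knows which passengers to leave
without surplus: those who care least about comfort. A research firm that sells
studies to lobbyists has no such starting point. Its clients want to move policy
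in opposite directions, so the client who values one study least may value another
most. Who ends up without surplus depends on which studies are for sale.

\citet{BK2024}, henceforth BK, model this market. A sender buys a test from an
intermediary in order to move a receiver from a safe action toward one of two risky
actions, $L$ or $R$. Their main result (their Propositions 1 and 2) is that the
optimal menu is built from three tests: one that makes $L$ as likely as possible,
one that does so for $R$, and a neutral test that makes the two equally likely.
Depending on the prior, the neutral test goes to the middle types or to the highest
types.

BK's proof has four stages. They describe the polygon of action distributions that
tests can induce. They then locate a type whose participation constraint binds at
the optimum, by modifying an arbitrary menu and comparing prices before and after,
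with a separate construction for each environment. That type determines a relaxed
problem with additional sign constraints. Finally, they solve three families of
linear programs graphically, distinguishing cases by the slope of the objective.

The proof given here rests on one observation. Incentive compatibility makes the
sender's rent convex, and the slope of the rent at a type is determined by the test
sold to that type. The test therefore tells us on which side of the worst-off type
its buyer lies, and hence which of the two virtual types applies. It is always the
one that gives the \emph{smaller} virtual surplus. Written with this minimum, the
objective makes no reference to the location of the worst-off type, and it can be
maximized type by type.

This removes BK's second and third stages entirely. Two linear identities take the
place of the polygon and the graphical arguments, and a one-line comparison,
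display \eqref{eq:chain}, settles both environments. The set of types without rent
is read off at the end.

\paragraph{Related Literature.}
The model, the two propositions, and most of the notation are due to BK. I know of
no proof of these propositions other than theirs, and none of their lemmas is used
here. Describing tests by posterior beliefs follows \citet{KG2011}, and the envelope
argument and virtual types follow \citet{MR1978} and \citet{M1981}.
\citet{BIL2021} solve a related problem in which the goods are two products on a
Hotelling line.

The closest work in method concerns countervailing incentives \citep{LS1989}.
\citet{CGK1987} measure rents from an interior worst-off type. \citet{LR2001} use
virtual types that are flattened over a middle range, and the number $t$ in Table
\ref{tab:t} is a virtual type of this kind. \citet{LW2019} and \citet{LM2024} show
that worst-off types minimize expected virtual surplus among all reference types,
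and they find optimal mechanisms by combining a saddle point with ironing. Lemma
\ref{lem:rev} is the single-agent form of their observation, with the minimum moved
inside the expectation. Once it is there, the problem separates across types, so
there is no reference type to solve for and no ironing theorem to invoke.

Other general approaches to participation constraints use multipliers
\citep{J2000}, an extension of ironing \citep{DM2024}, or extreme points of sets of
convex functions \citep{AU2025}. They apply much more widely than the argument
below, but each rests on a verification theorem that is not needed here.

\section{Model}

The model is that of BK. A state $\omega\in\{0,1\}$ is unknown to all three players,
who assign probability $\pri$ to $\omega=1$.

\paragraph{Receiver.} The receiver earns $\mul-\omega$ from action $L$, zero from
action $S$, and $\omega-\muh$ from action $R$, where $0\le\mul<\pri<\muh\le1$. Thus
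$L$ is optimal at beliefs in $[0,\mul]$, $S$ at beliefs in $[\mul,\muh]$, and $R$ at
beliefs in $[\muh,1]$.

\paragraph{Sender.} The sender earns $1-\theta$ from $L$, zero from $S$, and $\theta$
from $R$, less any payment. Only he knows $\theta$. It has distribution $F$ on
$\Theta=[\thetal,\thetah]$, with a continuous density $f>0$.

\paragraph{Intermediary.} A \emph{test} recommends an action at random, with
probabilities that depend on the state, in such a way that the receiver is willing
to obey. The intermediary offers a test and a price for each reported type, and she
maximizes her expected revenue. If the sender declines, he pays nothing and the
receiver chooses $S$.

\section{Preliminaries}

\paragraph{Influence Bundles.} Let $q_a$ be the probability that a test recommends
$a$. The pair $q=(q_L,q_R)$ is the test's \emph{bundle}, and $Q$ is the set of
bundles of all tests. Throughout, $q_S=1-q_L-q_R$. A pair with $q_L,q_S,q_R\ge0$
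belongs to $Q$ if and only if there are posteriors satisfying
\begin{equation}\label{eq:bayes}
q_L\mu_L+q_S\mu_S+q_R\mu_R=\pri,\qquad
0\le\mu_L\le\mul\le\mu_S\le\muh\le\mu_R\le1 .
\end{equation}
Necessity is Bayes' rule together with obedience. For sufficiency, recommend $a$ with
probability $q_a\mu_a/\pri$ in state 1 and $q_a(1-\mu_a)/(1-\pri)$ in state 0.

Call $d(q)\equiv q_R-q_L$ the \emph{tilt} of $q$. The value of $q$ to type $t$, which
we define for every real $t$, is
\[
u(q,t)\equiv(1-t)q_L+tq_R=q_L+t\,d(q).
\]

\paragraph{Three Tests.} Taking $(\mu_L,\mu_R)$ equal to $(\mul,1)$ and to $(0,\muh)$
in \eqref{eq:bayes} shows that $Q$ contains
\[
L^*\equiv\left(\frac{1-\pri}{1-\mul},\frac{\pri-\mul}{1-\mul}\right)
\qquad\text{and}\qquad
R^*\equiv\left(1-\frac{\pri}{\muh},\frac{\pri}{\muh}\right).
\]
Both have $q_S=0$. The first has $q_R\le\pri$, and the second has $q_R\ge\pri$.

\begin{definition}[Environments]
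Call the environment \textbf{balanced} when $\muh<2\pri<1+\mul$, and
\textbf{unbalanced} when $2\pri<\muh$.\footnote{Exchanging the labels of the states
and of the risky actions turns the case $2\pri>1+\mul$ into the unbalanced one.}
\end{definition}

\noindent The formulas for $L^*$ and $R^*$ then give
\begin{equation}\label{eq:tilts}
d(L^*)<0<d(R^*)\ \text{ if balanced},\qquad
d(L^*)\le d(R^*)<0\ \text{ if unbalanced}.
\end{equation}

The third bundle, $N$, has zero tilt. In a balanced environment,
$N\equiv(\half,\half)$. It lies in $Q$ because $\mu_L+\mu_R$ can be any number in
$[\muh,1+\mul]$, including $2\pri$. In an unbalanced environment,
\[
N\equiv B\equiv(b,b),\qquad b\equiv\frac{\pri-\mul}{\muh-2\mul}\in(0,\half),
\]
which satisfies \eqref{eq:bayes} with $(\mu_L,\mu_S,\mu_R)=(0,\mul,\muh)$.

\paragraph{Intermediary's Problem.} A \emph{menu} is a measurable assignment of a
bundle $q(\theta)\in Q$ and a price $p(\theta)$ to each type. It leaves the rent
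$U(\theta)\equiv u(q(\theta),\theta)-p(\theta)$. The menu is \emph{feasible} if, for
all $\theta,\theta'\in\Theta$,
\begin{align}
U(\theta')&\ge u(q(\theta),\theta')-p(\theta),\tag{IC}\label{eq:IC}\\
U(\theta)&\ge0.\tag{IR}\label{eq:IR}
\end{align}
It is \emph{optimal} if it maximizes $\E[p(\theta)]$ among feasible menus.

\section{Screening}

We work under BK's two assumptions. Put $\kappa_R\equiv\mul/(\muh-\mul)$ and
$\kappa_L\equiv(\muh-\mul)/(1-\muh)$.

\begin{assumption}[Monotone Virtual Types]\label{a:mon}
The functions
\[
\phi^+(\theta)\equiv\theta-\frac{1-F(\theta)}{f(\theta)}
\qquad\text{and}\qquad
\phi^-(\theta)\equiv\theta+\frac{F(\theta)}{f(\theta)}
\]
increase strictly on $\Theta$.
\end{assumption}

\begin{assumption}[Type Bounds]\label{a:bounds}
We have $\thetal<\half<\thetah$. Moreover, $\thetal>-1/(\kappa_L-1)$ whenever
$\kappa_L>1$, and $\thetah<1/(1-\kappa_R)$ whenever $\kappa_R<1$.\footnote{If
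$\muh=1$, then $\kappa_L=\infty$ and the lower bound reads $\thetal>0$.}
\end{assumption}

\noindent Note that $\phi^+(\theta)\le\theta\le\phi^-(\theta)$. All proofs are in the
Appendix.

\subsection{First Best}

The neutral bundle is a favorite of one, possibly fictitious, type. Define
\[
c\equiv\half\ \text{ if balanced},\qquad
c\equiv\frac{1}{1-\kappa_R}\ \text{ if unbalanced}.
\]
In an unbalanced environment $2\mul<\muh$, so $\kappa_R<1$, and Assumption
\ref{a:bounds} gives $c>\thetah$.

\begin{lemma}[Favorite Bundles]\label{lem:fb}
Consider the problem of maximizing $u(q,t)$ over $q\in Q$.
\begin{enumerate}[(i)]
\item If $\thetal\le t<\half$, the only solution is $L^*$.
\item If $\half<t\le\thetah$ or $\half<t<c$, the only solution is $R^*$.
\item If $t=c$, one solution is $N$.
\end{enumerate}
\end{lemma}

\subsection{Reformulating the Intermediary's Problem}

Let
\[
W(q,\theta)\equiv\min\bigl\{u(q,\phi^+(\theta)),\,u(q,\phi^-(\theta))\bigr\}.
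\]
Since $u(q,\cdot)$ is affine with slope $d(q)$, the minimum is attained at
$\phi^+(\theta)$ when the tilt is positive and at $\phi^-(\theta)$ when it is negative.

\begin{lemma}[Revenue]\label{lem:rev}
(i) In any menu satisfying \eqref{eq:IC}, the rent $U$ is Lipschitz,
$U'(\theta)=d(q(\theta))$ almost everywhere, and
\[
\E[p(\theta)]=\E[W(q(\theta),\theta)]-\min_\Theta U .
\]
(ii) Any measurable assignment of bundles in $Q$ whose tilt is weakly increasing in
$\theta$ can be priced so that the menu is feasible and $\min_\Theta U=0$.
\end{lemma}

\subsection{Optimal Menu}

Define thresholds by
\[
\phi^-(\tstar)=\half,\qquad \phi^+(\tstarb)=\half,\qquad \phi^-(\tstaru)=c .
\]
The last is used only in unbalanced environments, and we set $\tstaru\equiv\thetah$ if
$\phi^-(\thetah)<c$. The virtual types are continuous and strictly increasing, with
$\phi^-(\thetal)=\thetal<\half<\phi^-(\half)$ and
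$\phi^+(\half)<\half<\thetah=\phi^+(\thetah)$. Hence the thresholds are well defined,
\[
\thetal<\tstar<\half<\tstarb<\thetah,\qquad\text{and}\qquad\tstar<\tstaru\le\thetah .
\]

We can now state BK's result. As usual, menus that agree for almost every type are
regarded as the same.\footnote{This convention cannot be avoided. A single type with
zero rent can be given the bundle $(0,0)$ for free without affecting feasibility or
revenue.}

\begin{proposition}[Balanced Environments]\label{prop:bln}
There is exactly one optimal menu. It assigns
\[
q^*(\theta)=\begin{cases}
L^* & \text{for }\theta<\tstar,\\
(\half,\half) & \text{for }\tstar<\theta<\tstarb,\\
R^* & \text{for }\theta>\tstarb,
\end{cases}
\]
at prices $u(L^*,\tstar)$, $\half$, and $u(R^*,\tstarb)$, respectively. At each
threshold $q_L^*$ falls and $q_R^*$ rises. Constraint \eqref{eq:IR} binds precisely on
$[\tstar,\tstarb]$.
\end{proposition}

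\begin{proposition}[Unbalanced Environments]\label{prop:unb}
There is exactly one optimal menu. It assigns
\[
q^*(\theta)=\begin{cases}
L^* & \text{for }\theta<\tstar,\\
R^* & \text{for }\tstar<\theta<\tstaru,\\
B & \text{for }\theta>\tstaru,
\end{cases}
\]
at prices $u(R^*,\tstaru)+u(L^*,\tstar)-u(R^*,\tstar)$, $u(R^*,\tstaru)$, and $b$,
respectively. The probability $q_L^*$ is weakly decreasing, while $q_R^*$ weakly rises
at $\tstar$ and weakly falls at $\tstaru$. If $\mul>0$ and $\tstaru<\thetah$, both
moves are strict, so $q_R^*$ is not monotone.\footnote{BK leave these two conditions
implicit. If $\mul=0$, then $B$ and $R^*$ have the same $q_R$. If $\tstaru=\thetah$,
the third interval is empty.} Constraint \eqref{eq:IR} binds precisely on
$[\tstaru,\thetah]$.
\end{proposition}

Both propositions describe a single rule. Find the point $t$ of
$[\phi^+(\theta),\phi^-(\theta)]$ nearest to $c$, and give type $\theta$ the favorite
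bundle of type $t$, choosing $N$ when $t=c$. In a balanced environment $c$ lies inside
the type space, so the neutral test goes to middle types. In an unbalanced environment
$c$ lies above the type space, so it goes to the highest types.

\section{Model Assumptions}

\paragraph{Monotone Virtual Types.} The proof uses Assumption \ref{a:mon} only to
determine on which side of $\half$ or $c$ a virtual type lies. It is therefore enough
that each virtual type in the definition of a threshold be strictly below its level to
the left of that threshold and strictly above it to the right. Proposition
\ref{prop:unb} needs no condition on $\phi^+$.

\paragraph{Type Bounds.} The bounds involving $\kappa_L$ and $\kappa_R$ ensure that the
coefficients of $q_S$ in identities \eqref{eq:idL} and \eqref{eq:idR} are positive. In
words, no type is so extreme that he wants the test ever to recommend the safe action.

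\section{Conclusion}

Much of the work in the original analysis goes into finding a type who earns no rent.
That work can be skipped, because the tilt of a bundle already determines the
information rent that selling it creates. What remains is the first-best problem,
evaluated at a suitable virtual type.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:fb}}

Let $q\in Q$. By \eqref{eq:bayes}, $\pri=\sum_a q_a\mu_a$ and
$1-\pri=\sum_a q_a(1-\mu_a)$. Bounding each summand from below gives
\[
\sigma_R\equiv\pri-\mul q_S-\muh q_R\ge0,\qquad
\sigma_L\equiv1-\pri-(1-\muh)q_S-(1-\mul)q_L\ge0 .
\]
Write $u(q,t)$ as $t(1-q_S)+(1-2t)q_L$ and as $(1-t)(1-q_S)+(2t-1)q_R$. Eliminating
$q_L$ from the first expression and $q_R$ from the second yields
\begin{align}
(1-\mul)\bigl(u(L^*,t)-u(q,t)\bigr)
&=(1-2t)\sigma_L+\bigl[(1-t)(1-\muh)+t(\muh-\mul)\bigr]q_S,\label{eq:idL}\\
\muh\bigl(u(R^*,t)-u(q,t)\bigr)
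&=(2t-1)\sigma_R+\bigl[t\mul+(1-t)(\muh-\mul)\bigr]q_S.\label{eq:idR}
\end{align}

(i) The square bracket in \eqref{eq:idL} equals $(1-\muh)(1+(\kappa_L-1)t)$, or
$t(1-\mul)$ if $\muh=1$. For $\thetal\le t<\half$ it is positive, automatically if
$\kappa_L\le1$ and by Assumption \ref{a:bounds} otherwise. So the right side of
\eqref{eq:idL} is nonnegative. It vanishes only if $\sigma_L=q_S=0$, that is, $q=L^*$.

(ii) The square bracket in \eqref{eq:idR} equals $(\muh-\mul)(1-(1-\kappa_R)t)$. For
the stated $t$ it is positive, automatically if $\kappa_R\ge1$ and otherwise by
Assumption \ref{a:bounds} or the definition of $c$. So the right side of
\eqref{eq:idR} is nonnegative. It vanishes only if $\sigma_R=q_S=0$, that is, $q=R^*$.

(iii) In a balanced environment, $u(q,c)=\half(1-q_S)\le\half=u(N,c)$. In an
unbalanced one, the square bracket in \eqref{eq:idR} vanishes at $t=c$, so every bundle
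with $\sigma_R=0$ is a solution, and $B$ is such a bundle. \qed

\subsection{Proof of Lemma \ref{lem:rev}}

Write $d(\theta)$ for $d(q(\theta))$, and let $d_+=\max\{d,0\}$ and
$d_-=\max\{-d,0\}$. Constraint \eqref{eq:IC} is the same as
\begin{equation}\label{eq:sub}
U(\theta')\ge U(\theta)+(\theta'-\theta)d(\theta)\qquad\text{for all }\theta,\theta'.
\end{equation}

(i) By \eqref{eq:sub}, $U$ is a maximum of affine functions with slopes in $[-1,1]$.
It is therefore Lipschitz, and \eqref{eq:sub} gives $U'=d$ at every interior point
where $U$ is differentiable. Taking $\theta'$ in \eqref{eq:sub} to be a minimizer of
$U$ shows that $d\le0$ to the left of that point and $d\ge0$ to its right. Hence
\[
U(\theta)-\min U=\int_{\thetal}^{\theta}d_+(s)\,ds+\int_{\theta}^{\thetah}d_-(s)\,ds .
\]
Taking expectations and exchanging the order of integration,
\[
\E[U]-\min U=\int_\Theta\bigl((1-F)d_++F\,d_-\bigr)\,ds
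=\E\bigl[u(q(\theta),\theta)-W(q(\theta),\theta)\bigr].
\]
The last step holds because $u(q,\theta)-W(q,\theta)$ equals $d\,(1-F)/f$ when $d\ge0$
and $-d\,F/f$ when $d\le0$. Since $p=u-U$, the formula follows.

(ii) Let $U$ be the indefinite integral of $d$ whose minimum is zero, and set
$p(\theta)=u(q(\theta),\theta)-U(\theta)$. Then \eqref{eq:IR} holds, and
\eqref{eq:sub} holds because $d$ is weakly increasing. \qed

\subsection{Proof of Propositions \ref{prop:bln} and \ref{prop:unb}}

\noindent\textit{Step 1. If $\theta$ is not a threshold, then $q^*(\theta)$ is the only
maximizer of $W(\cdot,\theta)$ on $Q$.} Choose $t$ from Table \ref{tab:t}. The signs of
the tilts come from \eqref{eq:tilts}. The ranges for $t$ come from the definitions of
the thresholds, the inequalities $\phi^+(\theta)\le\theta\le\phi^-(\theta)$, and, in the
last row, $c>\thetah$.

\begin{table}[ht]
\centering
\begin{tabular}{llccl}
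\toprule
Environment & Types & $q^*(\theta)$ & Tilt & $t$\\
\midrule
either & $\theta<\tstar$ & $L^*$ & $-$ & $\phi^-(\theta)\in[\thetal,\half)$\\[2pt]
balanced & $\theta>\tstarb$ & $R^*$ & $+$ & $\phi^+(\theta)\in(\half,\thetah]$\\[2pt]
unbalanced & $\tstar<\theta<\tstaru$ & $R^*$ & $-$ & $\phi^-(\theta)\in(\half,c)$\\
\midrule
balanced & $\tstar<\theta<\tstarb$ & $N$ & $0$ & $c\in(\phi^+(\theta),\phi^-(\theta))$\\[2pt]
unbalanced & $\theta>\tstaru$ & $N$ & $0$ & $c\in(\phi^+(\theta),\phi^-(\theta))$\\
\bottomrule
\end{tabular}
\caption{The point $t$ of $[\phi^+(\theta),\phi^-(\theta)]$ nearest to $c$.}
\label{tab:t}
\end{table}

For every $q\in Q$,
\begin{equation}\label{eq:chain}
W(q,\theta)\;\le\;u(q,t)\;\le\;u(q^*(\theta),t)\;=\;W(q^*(\theta),\theta).
\end{equation}
The first inequality holds because $u(q,\cdot)$ is affine and $t$ lies between the two
virtual types. The second is Lemma \ref{lem:fb}. The equality holds because the table
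pairs a negative tilt with $\phi^-$ and a positive tilt with $\phi^+$, while
$u(N,\cdot)$ is constant.

Suppose that both inequalities are equalities. In the first three rows, Lemma
\ref{lem:fb} gives $q=q^*(\theta)$. In the last two, $t$ lies strictly between the
virtual types, so equality in the first forces $d(q)=0$. A bundle with zero tilt is
determined by its value, so equality in the second forces $q=N$.

\medskip
\noindent\textit{Step 2. Optimality and uniqueness.} Give each threshold type the bundle
of the interval on its left. By \eqref{eq:tilts}, the tilt of $q^*$ is weakly
increasing. Lemma \ref{lem:rev} thus supplies a feasible menu with bundles $q^*$ and
revenue $\E[W(q^*(\theta),\theta)]$. By the same lemma, the revenue of an arbitrary
feasible menu falls short of this amount by
\[
\E\bigl[W(q^*(\theta),\theta)-W(q(\theta),\theta)\bigr]+\min U .
\]
Both terms are nonnegative, by Step 1 and \eqref{eq:IR}. A feasible menu is therefore
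optimal if and only if $q=q^*$ almost everywhere and $\min U=0$. As $U'=d$ almost
everywhere, these conditions determine $U$ at every type, and hence $p$ at almost every
type.

\medskip
\noindent\textit{Step 3. Rents, prices, and action probabilities.} By \eqref{eq:tilts},
in a balanced environment $U$ falls strictly up to $\tstar$, is constant up to
$\tstarb$, and then rises strictly. In an unbalanced environment it falls strictly up to
$\tstaru$ and is then constant. Since $\min U=0$, constraint \eqref{eq:IR} binds exactly
where claimed. The price $p=u-U$ is constant on each interval, and continuity of $U$ at
the thresholds gives the stated values.

Bundles with $q_S=0$ have $q_L=(1-d)/2$ and $q_R=(1+d)/2$. So \eqref{eq:tilts} gives
every claim about action probabilities except those for the move from $R^*$ to $B$. In
that move, $q_L$ falls from above $\half$ to $b<\half$, and $q_R$ falls by
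$\pri/\muh-b=\mul(1-2b)/\muh\ge0$. If $\mul>0$, this fall is strict, and so is the rise
from $L^*$ to $R^*$, because $(\pri-\mul)/(1-\mul)<\pri\le\pri/\muh$. \qed

\end{document}
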